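\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ewt}{\operatorname{ewt}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
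\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Extremality of the Weierstrass divisor in genus at most $15$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Weierstrass divisor in $\ov{M}_{g,1}$ is rigid and spans an extremal ray of the pseudoeffective cone for $g\le 15$. The same holds for the components of Logan's divisors in $\ov{M}_{g,n}$ when $g+n\le 16$. We also show that the birational map from $\ov{M}_{g,1}$ to the model given by curves with a non-Weierstrass point is a contraction exactly when $g\le 15$.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a geometrically defined divisor on a moduli space of curves is whether it spans an extremal ray of the effective cone. For $\ov{M}_{g,1}$ the first case to consider is the Weierstrass divisor $\ov{W}$, the closure of the locus of smooth pointed curves $(C,p)$ with $h^0(gp)\ge 2$. It is irreducible (see \cite{Arb}), and its class was computed by Cukierman \cite{Cuk}. By the work of Rulla \cite{Rulla}, Jensen \cite{J34}, \cite{J56} and Chen \cite{Chen}, it is extremal for $g\le 5$. To our knowledge, the question has been open for every $g\ge 6$.

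More generally, for positive integers $\ba=(a_1,\ldots,a_n)$ with sum $g$, Logan \cite{Logan} studied the divisor $D_\ba\subset\ov{M}_{g,n}$, the closure of the locus of smooth curves with $h^0(\sum a_ip_i)\ge 2$. Farkas and Verra \cite{FV} showed that $D_{(1,\ldots,1)}$ is rigid and extremal. That divisor is covered by pencils on a fixed curve, whereas a fixed curve has only finitely many Weierstrass points.

In \cite{P-contr} Polishchuk constructed, in every genus, a rational map from $M_{g,1}$ to a weighted projective space which is birational onto its image and sends the Weierstrass divisor to a point. As he points out, this leaves extremality open. The difficulty is that the image parametrizes curves with arbitrary smoothable singularities, and the non-nodal ones might form divisors that do not come from $\ov{M}_{g,1}$.

Our main result is that for $g+n\le 16$ every component of $D_\ba$ is rigid and extremal. In fact, these components and an explicit set of boundary divisors span a simplicial face of the pseudoeffective cone of $\ov{M}_{g,n}$ (see Theorem \ref{face-thm}). In particular, $\ov{W}$ is rigid and extremal for all $g\le 15$ (see Corollary \ref{W-cor}), and for $g\le 8$ all of Logan's divisors are covered.

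Our second result says that the map from $\ov{M}_{g,1}$ to the normalization of Polishchuk's model is a birational contraction if and only if $g\le 15$ (see Theorem \ref{contr-thm}). For $g\ge 16$ the model contains a divisor of curves with a $14$-fold point. Thus, our method stops exactly at genus $15$, and we do not decide whether $\ov{W}$ is extremal for $g\ge 16$. Some bound on the genus is necessary in Theorem \ref{face-thm} (see Remark \ref{large-rem}).

Both results rest on the following estimate: a non-nodal smoothable singularity with $\de$-invariant at most $15$ imposes at least two conditions on a curve (see Proposition \ref{dim-prop} and Theorem \ref{codim-thm}). Comparing the number of moduli of singular curves with $3g-3$ goes back to Mumford \cite{Mum}. We parametrize singularities by the projective varieties of subalgebras studied by Ishii \cite{Ishii}. Letting the branches collide, we bound the dimensions of these varieties by Pflueger's effective weights of numerical semigroups \cite{Pfl}, which we estimate by hand. This leaves one family that is too large, namely $12$ lines through a point of $\C^8$. Its general member is not smoothable, by an argument of the kind used by Pinkham \cite{Pink} and Stevens \cite{Stev}.

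\medskip

{\it Conventions}. We work over $\C$ and assume $g\ge 2$. We write $\ov{\MM}_{g,n}$ for the moduli stack and $\ov{M}_{g,n}$ for its coarse moduli space, a normal $\Q$-factorial projective variety. Numerical equivalence is denoted by $\equiv$. An effective $\R$-divisor is {\it rigid} if it is the only effective $\R$-divisor in its numerical class.

\section{An affine model of the moduli space}

\subsection{Curves with a nonspecial divisor}

Fix positive integers $\ba=(a_1,\ldots,a_n)$ with sum $g$. Let $\wt{\UU}(\ba)$ be the stack of data $(C,p_\bullet,v_\bullet)$ of the following kind. The curve $C$ is reduced, connected and projective, of arithmetic genus $g$. The points $p_1,\ldots,p_n$ are smooth and distinct, and every component of $C$ contains one of them. Each $v_i$ is a nonzero tangent vector at $p_i$. Finally, we require
$$H^1(C,\OO_C(a_1p_1+\cdots+a_np_n))=0.$$
The torus $\G_m^n$ acts by $v_i\mapsto c_iv_i$.

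The vanishing of $H^1$ gives, for each $m>a_i$, a function $f_i[-m]$ with a pole of order $m$ at $p_i$ and with other poles bounded by $\sum_{j\neq i}a_jp_j$. These functions and formal parameters $t_i$ at the $p_i$ can be normalized canonically. We need the following form of Polishchuk's result.

\begin{thm}[{\cite[Thm.\ A]{P-krich}}]\label{P-thm}
The stack $\wt{\UU}(\ba)$ is an affine scheme of finite type. Its coordinate ring is generated by the coefficients $\alpha_{ij}[-m,q]$ of $t_j^q$ in $f_i[-m]$, where $m>a_i$ and $q\ge -a_j$. The torus multiplies $\alpha_{ij}[-m,q]$ by $c_i^mc_j^q$.
\end{thm}

Set $w_i=a_1\cdots a_n/a_i$, and let $\G_m$ act through $c\mapsto(c^{w_1},\ldots,c^{w_n})$. Since $a_iw_i=a_jw_j$, every generator has degree $mw_i+qw_j\ge w_i>0$.

\subsection{The main component}\label{main-sec}

Let $\UU\subset\ov{\MM}_{g,n}$ be the open substack of stable curves that have a marked point on every component and satisfy $h^1(\sum a_ip_i)=0$. Let $U\subset\ov{M}_{g,n}$ be its coarse moduli space.

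On an integral curve $C$ of genus $g$ one has $h^1(\sum a_ip_i)=0$ for general points $p_i$. Indeed, in characteristic zero a linear series is unramified at a general point, and we can apply this successively to $H^0(\om_C)$, $H^0(\om_C(-a_1p_1))$, and so on. In particular, $\UU$ is nonempty.

The stable curves form an open subset $Y^\circ\subset\wt{\UU}(\ba)$, which is a $\G_m^n$-torsor over $\UU$. Thus, $Y^\circ$ is smooth and irreducible of dimension $3g-3+2n$. Let $Y$ be its closure, with the reduced structure, and let $\Spec R$ be the normalization of $Y$. We view $Y^\circ$ also as an open subset of $\Spec R$.

The ring $R$ is a graded domain, finite over the positively graded ring $\OO(Y)$. Hence,
\begin{equation}\label{R-eq}
R=\bigoplus_{d\ge 0}R_d,\qquad R_0=\C,\qquad \dim R_d<\infty.
\end{equation}

Let $\Delta_{i:S}\subset\ov{M}_{g,n}$ denote the boundary divisor whose general point has a component of genus $i$ carrying exactly the points $p_j$ with $j\in S$.

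\begin{lem}\label{compl-lem}
The divisor $D_\ba$ and the divisors $\Delta_{i:S}$ with $i\neq\sum_{j\in S}a_j$ are disjoint from $U$.
\end{lem}

\begin{proof}
By Riemann--Roch, $h^0(\sum a_jp_j)=1$ on $U$, which gives the claim for $D_\ba$. For a general curve in $\Delta_{i:S}$, we may assume after swapping the components that $i<\sum_{j\in S}a_j$. The component of genus $i$ then has a nonconstant function with poles bounded by $\sum_{j\in S}a_jp_j$. It extends by a constant to the other component, so $h^0(\sum a_jp_j)\ge 2$.
\end{proof}

\section{Counting moduli of curve singularities}

\subsection{An inequality for numerical semigroups}

Let $S\subset\Z_{\ge 0}$ be a numerical semigroup. Its {\it genus} is the number of gaps, and its {\it multiplicity} is its least positive element. Following \cite{Pfl}, the {\it effective weight} $\ewt(S)$ is the number of pairs $(a,b)$, where $a$ is a minimal generator, $b$ is a gap, and $a<b$. For example,
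$$S_0=\langle 12,13,\ldots,19\rangle=\{0\}\cup[12,19]\cup[24,\infty)$$
has genus $15$, multiplicity $12$ and effective weight $32$.

\begin{lem}\label{ewt-lem}
Let $S\neq S_0$ be a numerical semigroup of genus $\de$ and multiplicity $\mu$, where $2\le\de\le 15$. Then
$$\ewt(S)+\mu\le 3\de-2.$$
\end{lem}

\begin{proof}
Call a gap {\it upper} if it is greater than $\mu$. There are $h=\de-\mu+1$ upper gaps. Let $e(x)$ be the number of minimal generators less than $x$. The assertion is equivalent to
\begin{equation}\label{goal-eq}
\sum_{b\text{ upper gap}}(e(b)-3)\le 2\mu-5.
\end{equation}
The minimal generators have distinct residues modulo $\mu$, and a gap is never congruent to a smaller element of $S$. In particular, $e(b)\le\mu-1$ for every gap $b$. If $h=0$ then $\mu\ge 3$, and \eqref{goal-eq} holds. If $h\ge 1$ and $\mu\le 4$, the left side is at most $\mu-4$, and \eqref{goal-eq} holds again. From now on, $h\ge 1$ and $\mu\ge 5$.

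Let $F$ be the largest gap. For $j\ge 0$, let $q_j$ be the number of upper gaps in the interval $(F-(j+1)\mu,\,F-j\mu]$, and set
$$s_j=e(F-j\mu),\qquad N=q_1+q_2+\cdots.$$
Then $q_0\ge 1$, the sequence $s_j$ is nonincreasing, and $s_j\ge 1$ whenever $q_j\ge 1$. We claim that
\begin{equation}\label{three-eq}
q_j+s_j\le\mu,\qquad s_1+s_2+\cdots\le N,\qquad \mu+q_0+N\le 16.
\end{equation}
The first inequality holds because the gaps counted by $q_j$ and the generators counted by $s_j$ have pairwise distinct residues. For the second, take $j\ge 1$ and a minimal generator $a<F-j\mu$. Then $F-a-(j-1)\mu$ is an upper gap not exceeding $F-\mu$, and distinct pairs $(j,a)$ give distinct gaps. The third inequality says that $\de\le 15$. Below we use \eqref{three-eq} without further reference.

Set
$$\Sigma=\sum_{j\ge 1}q_j(s_j-3),\qquad \Pi=(q_0-2)(\mu-5-q_0).$$
For a gap $b$ in the $j$th interval we have $e(b)\le s_j$, and $s_0\le\mu-q_0$. Therefore,
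\begin{equation}\label{est-eq}
\sum_b(e(b)-3)\le q_0(\mu-q_0-3)+\Sigma=2\mu-10+\Pi+\Sigma.
\end{equation}
Thus, \eqref{goal-eq} holds if $\Pi+\Sigma\le 5$. It also holds if $\Pi+\Sigma=6$ and the inequality in \eqref{est-eq} is strict.

Note that if $\Pi>0$ then either $(\mu,q_0)=(5,1)$ and $\Pi=1$, or the factors $x=q_0-2$ and $y=\mu-5-q_0$ are both positive and satisfy $2x+y\le 7-N$.

\medskip

\noindent
{\bf Case 1: $s_1\le 3$.} Here $\Sigma\le 0$, so we may assume $\Pi\ge 6$. This forces $N=0$ and $(x,y)=(2,3)$, that is, $q_0=4$, $\mu=12$, $\de=15$ and $\Pi+\Sigma=6$. Equality in \eqref{est-eq} would mean that the first upper gap is preceded by $8$ generators. Then $S\supset S_0$, and comparing the genera gives $S=S_0$, which is excluded.

\medskip

In the remaining cases $N\ge s_1\ge 4$. Hence $\Pi\le 1$, and $\Pi\le 0$ unless $\mu=5$ or $N=4$. In particular, we are done whenever $\Sigma\le 4$. Note also that $q_j(s_j-3)\le\lfloor(\mu-3)^2/4\rfloor$ for every $j$.

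\medskip

\noindent
{\bf Case 2: $s_1\ge 4$ and $\mu\le 7$.} If $s_2\le 3$ then $\Sigma\le q_1(s_1-3)\le 4$. Suppose $s_2\ge 4$. Then $8\le N\le 10$, so $s_3\le 2$. For $\mu\le 6$ we get $\Sigma\le 2+2$. For $\mu=7$ we must have $N=8$, $q_0=1$ and $s_1=s_2=4$. Then $q_1,q_2\le 3$, so $\Sigma\le 6$, while $\Pi=-1$.

\medskip

\noindent
{\bf Case 3: $s_1=4$ and $\mu\ge 8$.} Here $N\le 7$, so $s_2\le 3$. Since $N+(\mu-4)\le 11$, we get
$$\Sigma\le q_1\le\min(N,\mu-4)\le 5.$$
If $N=4$ then $\Sigma\le 4$, and otherwise $\Pi\le 0$.

\medskip

\noindent
{\bf Case 4: $s_1\ge 5$, $\mu\ge 8$ and $q_1<N$.} Here $s_2\ge 1$, so $N\ge 6$ and $\mu\le 9$. We use the bound
$$\Sigma\le q_1(s_1-3)+(N-q_1)(s_2-3).$$
If $\mu=8$ then $q_1\le 3$ and $s_2\le 2$, so $\Sigma\le 6-3$. If $\mu=9$ then $N=6$, $s_1=5$, $s_2=1$ and $q_1\le 4$, so $\Sigma\le 8-4$.

\medskip

\noindent
{\bf Case 5: $s_1\ge 5$, $\mu\ge 8$ and $q_1=N$.} Here $\mu\ge N+s_1\ge 10$. This forces $\mu=10$, $N=s_1=5$ and $q_0=1$, so $\de=15$ and $\Pi+\Sigma=-4+10=6$. Equality in \eqref{est-eq} would mean that the first upper gap is preceded by $5$ generators and that $e(F)=9$. The first condition gives $S\supset\langle 10,\ldots,14\rangle$. Both semigroups have genus $15$, so they coincide and $e(F)=5$. Thus, \eqref{est-eq} is strict.
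\end{proof}

\subsection{Lines through a point}

A reduced curve singularity is {\it smoothable} if its semiuniversal deformation has smooth fibers. We will use the standard fact that a reduced projective curve is a flat limit of smooth curves if and only if all its singularities are smoothable (see \cite[Sec.\ 29]{Hart}).

Let $B_m=\prod_{i=1}^m\C[[t_i]]$, and let $\ngo\subset B_m$ be the ideal generated by the $t_i$. For a subspace $V$ of codimension $h$ in $\C^m=\bigoplus_i\C t_i$, consider the subalgebra
$$A_V=\C+V+\ngo^2\subset B_m.$$
Its $\de$-invariant is $m-1+h$. In the two cases below, for general $V$ it is the singularity of $m$ general lines through the origin of $\C^{m-h}$. The connection between smoothings of such singularities and points on canonical curves of genus $h$ is due to Pinkham \cite{Pink} and Stevens \cite{Stev}. We include proofs of the statements we need.

\begin{lem}\label{lines-lem}
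(i) For $m=12$, $h=4$ and general $V$, the singularity $A_V$ is not smoothable.

\noindent
(ii) For $m=14$, $h=3$ and general $V$, the singularity $A_V$ is smoothable.
\end{lem}

\begin{proof}
The coordinate functions on the annihilator $V^\perp\subset\C^m$ define $m$ points of $\PP^{h-1}$. These points are general when $V$ is general.

\noindent
(i) Take $12$ copies of $\PP^1$ with coordinates $t_i$, and glue them at the points $t_i=0$ so as to create the singularity $A_V$. The resulting curve $C_V$ has arithmetic genus $4$, and
$$H^0(\om_{C_V})=\{(c_i\,dt_i/t_i^2)_i \ :\ c\in V^\perp\}.$$
Thus, evaluation at the points $t_i=\infty$ identifies $H^0(\om_{C_V})$ with $V^\perp$.

Suppose that $A_V$ is smoothable. Then $C_V$ is a fiber of a flat family $\pi$ over a smooth curve, whose general fiber is smooth. After an \'etale base change we have sections $\sigma_i$ through the points $t_i=\infty$. The sheaf $\pi_*\om_\pi$ is locally free of rank $4$ and is compatible with base change. Consider the map of vector bundles
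$$\Sym^2(\pi_*\om_\pi)\to\bigoplus_{i=1}^{12}\sigma_i^*\om_\pi^{\otimes 2}.$$
On a smooth fiber it factors through the $9$-dimensional space of quadratic differentials. Hence its rank is at most $9$ everywhere. But on $C_V$ its rank is $10$, since $12$ general points of $\PP^3$ do not lie on a quadric. This is a contradiction.

\noindent
(ii) The $14$ general points $x_i\in\PP^2$ lie on a smooth quartic $\Gamma$. We can choose local parameters $z_i$ at $x_i$ so that evaluation at these points identifies $H^0(\om_\Gamma)$ with $V^\perp$. Set $D=\sum x_i$, and filter $\OO(\Gamma\setminus D)$ by the subspaces $H^0(jD)$. Taking leading polar coefficients, we get $H^0(D)/H^0(\OO_\Gamma)=V$ by Serre duality. Since $h^1(D)=0$, we also get $H^0(jD)/H^0((j-1)D)=\C^{14}$ for $j\ge 2$. Thus, setting $t_i=z_i^{-1}$, we see that the associated graded algebra has completion $A_V$. The Rees algebra is a flat deformation of this graded algebra with general fiber $\Gamma\setminus D$.
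\end{proof}

\subsection{Varieties of subalgebras}

The complete local ring of a reduced curve singularity with $m$ branches and $\de$-invariant $\de\ge 1$ is a subalgebra $A\subset B_m$ of codimension $\de$. Its conductor has codimension at most $2\de$ in $B_m$ (see \cite[Ch.\ IV]{Serre}). Hence $A=\C+\mg$, where
$$\ngo^{2\de}\subset\mg\subset\ngo,\qquad \dim\ngo/\mg=\de-m+1,\qquad \mg^2\subset\mg.$$
Such subspaces $\mg$ form a closed subset $T(\de,m)$ of a Grassmannian (cf.\ \cite{Ishii}). Let $T^{sm}(\de,m)\subset T(\de,m)$ be the closure of the set of smoothable singularities. We define
$$c(\de,m)=3\de-m-\dim T^{sm}(\de,m),$$
with the value $+\infty$ if this set is empty. The pair $(\de,m)=(1,2)$ corresponds to the node, and $c(1,2)=1$.

\begin{prop}\label{dim-prop}
If $\de\le 15$ and $(\de,m)\neq(1,2)$, then $c(\de,m)\ge 2$.
\end{prop}

\begin{proof}
The set $T(1,1)$ consists of the ordinary cusp, so $c(1,1)=2$. Assume that $\de\ge 2$.

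We let the branches collide. For $s\in\A^1$ consider the ideal $I_s=(t^m-s)\subset\C[t]$. The quotients $I_s/I_s^{2\de}$ form a vector bundle on $\A^1$ with a multiplication. Let $\TT$ be the closed subset of the relative Grassmannian consisting of subspaces $\mg\subset I_s/I_s^{2\de}$ of codimension $\de-m+1$ with $\mg^2\subset\mg$. It is projective over $\A^1$. For $s\neq 0$ the polynomial $t^m-s$ has distinct roots, so $\TT_s\simeq T(\de,m)$.

A point of $\TT_0$ corresponds to a closed subalgebra $A\subset\C+t^m\C[[t]]$ of codimension $\de$ in $\C[[t]]$. The orders of the elements of $A$ form a numerical semigroup $S$ of genus $\de$ and multiplicity at least $m$. Let $\TT_0^S$ be the locally closed set of subalgebras with semigroup $S$. For each minimal generator $a$ of $S$, such an algebra contains a unique element of the form
$$t^a+\sum_{b>a,\ b\notin S}c_{ab}t^b.$$
These elements generate $A$ topologically. Thus, the coefficients $c_{ab}$ give an injective morphism from $\TT_0^S$ to an affine space, and
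\begin{equation}\label{cell-eq}
\dim\TT_0^S\le\ewt(S).
\end{equation}

By Lemma \ref{ewt-lem}, the right side is at most $3\de-2-m$ if $S\neq S_0$. The semigroup $S_0$ occurs only for $\de=15$ and $m\le 12$, and it satisfies the same bound if $m\le 11$. Therefore, for $(\de,m)\neq(15,12)$, semicontinuity of the fiber dimension gives
$$\dim T(\de,m)\le\dim\TT_0\le 3\de-2-m.$$

Now let $(\de,m)=(15,12)$. We have to show that $\dim T^{sm}(15,12)\le 31$. Let $\TT'\subset\TT$ be the closed subset where the multiplication map
$$\Sym^2\mg\to I_s^2/I_s^{2\de}$$
is not surjective. Every integer $\ge 24$ is a sum of two positive elements of $S_0$, so $\TT'$ is disjoint from $\TT_0^{S_0}$. Hence $\dim\TT'_0\le 31$ by \eqref{cell-eq} and Lemma \ref{ewt-lem}. By semicontinuity, the locus in $T(15,12)$ where $\mg^2+\ngo^{2\de}\neq\ngo^2$ has dimension at most $31$.

Outside this locus we have $\mg\supset\ngo^2$. Thus $A=A_V$, where $V$ lies in the Grassmannian of $8$-planes in $\C^{12}$, which is irreducible of dimension $32$. By Lemma \ref{lines-lem}(i), the smoothable $A_V$ are contained in a proper closed subset of it.
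\end{proof}

\section{Singular curves in the main component}

\subsection{Curves occurring in codimension one}

\begin{thm}\label{codim-thm}
If $g+n\le 16$, then $Y\setminus Y^\circ$ has codimension at least $2$ in $Y$.
\end{thm}

\begin{proof}
Let $(C,p_\bullet,v_\bullet)$ be a point of $Y$ with $C$ singular. Let $C_1,\ldots,C_r$ be the components of the normalization of $C$, and let $g_i$ be the genus of $C_i$. Let $(\de_j,m_j)$, for $j=1,\ldots,l$, be the $\de$-invariants and the numbers of branches of the singular points. Then
\begin{equation}\label{genus-eq}
g-1=\sum_i(g_i-1)+\sum_j\de_j.
\end{equation}
Every component has a marked point, so $r\le n$. Hence $\sum_j\de_j\le g+n-1\le 15$. Also, all singularities of $C$ are smoothable, since smooth curves are dense in $Y$.

By the {\it type} of the point we mean these numbers, together with the distribution of the marked points and of the branches among the $C_i$. There are finitely many types. Let us bound the dimension of the set of points of $Y$ of a given type.

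Suppose that $C_i$ carries $n_i$ marked points and $b_i$ points lying over singularities. Both numbers are positive. The curve $C_i$, with these points and the $n_i$ tangent vectors, has no nontrivial automorphisms, and it varies in a smooth moduli space of dimension $3g_i-3+2n_i+b_i$. This includes the case $g_i=0$, $n_i=b_i=1$, where the moduli space is a point.

Let $P$ be an \'etale cover of finite type of the product of these moduli spaces, over which we can choose local parameters at all the points lying over singularities. A point of $P\times\prod_jT^{sm}(\de_j,m_j)$ determines a curve, obtained by replacing the semilocal rings at these points by the given subalgebras. These curves form a flat family, since the quotients by the subalgebras form vector bundles. On the open subset where $h^1(\sum a_ip_i)=0$ we get a morphism to $\wt{\UU}(\ba)$. Its image contains all points of $Y$ of the given type. By \eqref{genus-eq}, the dimension of this image is at most
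$$\sum_i(3g_i-3)+2n+\sum_j\bigl(m_j+\dim T^{sm}(\de_j,m_j)\bigr)=\dim Y-\sum_jc(\de_j,m_j).$$

By Proposition \ref{dim-prop}, outside a closed subset of codimension at least $2$, every curve in $Y$ is smooth or has a single node. Such a pointed curve can fail to be stable only if it has a component $\PP^1$ that contains just one marked point $p_i$ and meets the rest of the curve at the node. But then $h^0(p_i)\ge 2$, contradicting $h^0(\sum a_ip_i)=1$. So the curve lies in $Y^\circ$.
\end{proof}

\subsection{Sections over the nonspecial locus}

\begin{cor}\label{finite-cor}
Assume that $g+n\le 16$. Then for every line bundle $H$ on $\ov{M}_{g,n}$ the space $H^0(U,H)$ is finite-dimensional.
\end{cor}

\begin{proof}
The pullback of $H$ to $Y^\circ$ is a $\G_m$-equivariant line bundle. By Theorem \ref{codim-thm}, the complement of $Y^\circ$ in the normal variety $\Spec R$ has codimension at least $2$. Hence the pushforward of this line bundle to $\Spec R$ is coherent. In other words, $H^0(Y^\circ,H)$ is a finitely generated graded $R$-module. By \eqref{R-eq}, its graded components are finite-dimensional. The space $H^0(U,H)$ embeds into the component of degree $0$.
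\end{proof}

\section{Extremal divisors and birational contractions}

\subsection{A face of the pseudoeffective cone}

We use Nakayama's divisorial Zariski decomposition (see \cite[Ch.\ III, Sec.\ 1]{Nak}). To each pseudoeffective $\R$-divisor $D$ on a smooth projective variety it associates an effective $\R$-divisor $N_\sigma(D)$, depending only on the numerical class of $D$, such that $D-N_\sigma(D)$ is pseudoeffective. The map $N_\sigma$ is positively homogeneous and subadditive, and $N_\sigma(D)\le D$ when $D$ is effective.

We also need the following criterion (see \cite[V.1.11, V.1.12]{Nak}). If $D$ is an effective integral divisor and, for every ample divisor $H$, the numbers $h^0(kD+H)$ are bounded for $k\ge 0$, then $D\equiv N_\sigma(D)$.

\begin{thm}\label{face-thm}
Let $a_1,\ldots,a_n$ be positive integers with sum $g$, and assume that $g+n\le 16$. Let $E_1,\ldots,E_s\subset\ov{M}_{g,n}$ be the irreducible components of $D_\ba$ together with the boundary divisors $\Delta_{i:S}$ for which $i\neq\sum_{j\in S}a_j$.

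\noindent
(i) Every effective $\R$-linear combination of $E_1,\ldots,E_s$ is rigid.

\noindent
(ii) The numerical classes of $E_1,\ldots,E_s$ are linearly independent and span a face of the pseudoeffective cone of $\ov{M}_{g,n}$. In particular, each $E_i$ spans an extremal ray.
\end{thm}

\begin{proof}
By Lemma \ref{compl-lem}, all the $E_i$ are disjoint from $U$. It suffices to prove both statements for the collection of all prime divisors disjoint from $U$, since they then follow for any subcollection.

Let $\rho:X\to\ov{M}_{g,n}$ be a projective resolution of singularities, and let $F$ be the sum of the prime divisors of $X$ disjoint from $\rho^{-1}(U)$. Given an ample divisor $H'$ on $X$, we can find an ample Cartier divisor $H$ on $\ov{M}_{g,n}$ such that $\rho^*H-H'$ is linearly equivalent to an effective divisor. Then for all $k\ge 0$ we have an injection
$$H^0(X,kF+H')\hookrightarrow H^0(\rho^{-1}(U),\rho^*H)=H^0(U,H).$$
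The last space is finite-dimensional by Corollary \ref{finite-cor}. Hence $F\equiv N_\sigma(F)$. Since $N_\sigma(F)\le F$, we conclude that
\begin{equation}\label{N-eq}
N_\sigma(F)=F.
\end{equation}

Let $E$ be an effective $\R$-divisor on $\ov{M}_{g,n}$ whose support is disjoint from $U$. Choose $c>0$ such that $G=cF-\rho^*E$ is effective.

\noindent
(i) Suppose that $E'$ is effective and $E'\equiv E$. Then $\rho^*E'+G$ is an effective divisor in the class of $cF$, so $\rho^*E'+G\ge cF$ by \eqref{N-eq}. Thus, $\rho^*(E'-E)$ is effective and numerically trivial, and $E'=E$.

\noindent
(ii) A nontrivial numerical relation between our prime divisors would give two distinct effective combinations in the same class, contradicting (i).

Now suppose that $E\equiv D_1+D_2$ with $D_1$ and $D_2$ pseudoeffective. Apply $N_\sigma$ to the three divisors $\rho^*D_1$, $\rho^*D_2$, $G$, and write them as $P_j+N_j$ for $j=1,2,3$, where $N_j$ is the negative part. Their sum is numerically equivalent to $cF$, so
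$$P_1+P_2+P_3+(N_1+N_2+N_3-cF)\equiv 0.$$
The $P_j$ are pseudoeffective. The divisor in parentheses is effective, by subadditivity and \eqref{N-eq}. Since the pseudoeffective cone contains no lines, we get $P_j\equiv 0$ for all $j$ and $N_1+N_2+N_3=cF$. Thus, for $j=1,2$ we have $D_j\equiv\rho_*N_j$, and $\rho_*N_j$ is an effective divisor disjoint from $U$. This proves that our divisors span a face.
\end{proof}

On $\ov{M}_{g,1}$ we write $\Delta_i=\Delta_{i:\{1\}}$ for $1\le i\le g-1$, and we use the standard classes $\la$, $\psi$, $\de_0,\ldots,\de_{g-1}$. By \cite{Cuk},
\begin{equation}\label{W-eq}
[\ov{W}]=\binom{g+1}{2}\psi-\la-\sum_{i=1}^{g-1}\binom{g-i+1}{2}\de_i.
\end{equation}

\begin{cor}\label{W-cor}
Assume that $g\le 15$.

\noindent
(i) The Weierstrass divisor $\ov{W}$ is rigid and spans an extremal ray of the pseudoeffective cone of $\ov{M}_{g,1}$.

\noindent
(ii) If a class $x\psi-\la+\sum_{i\ge 1}c_i\de_i$ is pseudoeffective, then $x\ge\binom{g+1}{2}$.
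\end{cor}

\begin{proof}
For $n=1$ the divisors of Theorem \ref{face-thm} are $\ov{W},\Delta_1,\ldots,\Delta_{g-1}$, which gives (i).

For (ii), suppose that $x<\binom{g+1}{2}$. By \eqref{W-eq}, for large $k$ the class of $\ov{W}+k\sum_{i\ge 1}\Delta_i$ is the sum of a pseudoeffective class and a positive multiple of $\psi$. Since $\psi$ is big, this divisor is big. This contradicts its rigidity.
\end{proof}

\begin{rem}\label{large-rem}
Theorem \ref{face-thm} cannot hold in every genus. The Wronskian of the quadratic differentials gives an effective divisor of class $9\binom{g}{2}\psi-13\la+\de_0$ modulo $\de_1,\ldots,\de_{g-1}$. Bakker and Grushevsky \cite[Thm.\ 1.1]{BG} proved that the slope of $\ov{M}_g$ tends to zero. Hence for large $g$ the class $4\la-\de_0$ is effective as well. The sum of these two classes is $9(\binom{g}{2}\psi-\la)$, so the conclusion of Corollary \ref{W-cor}(ii) fails for large $g$.
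\end{rem}

\subsection{Contracting the Weierstrass divisor}

Now let $n=1$, and set $\ov{Y}_g=\Proj R$, with $R$ as in Section \ref{main-sec}. This is the normalization of the model of $M_{g,1}$ considered in \cite{P-contr}. It contains $Y^\circ/\G_m=U$ as an open subset, so we have a birational map
$$\phi_g:\ov{M}_{g,1}\dashrightarrow\ov{Y}_g.$$
Recall that a birational map is a {\it contraction} if its inverse does not contract any divisor.

\begin{thm}\label{contr-thm}
The map $\phi_g$ is a birational contraction if and only if $g\le 15$. In this case the divisors contracted by $\phi_g$ are exactly $\ov{W},\Delta_1,\ldots,\Delta_{g-1}$.
\end{thm}

\begin{proof}
Let $g\le 15$. By Theorem \ref{codim-thm}, every prime divisor of $\ov{Y}_g$ meets $U$. Hence $\phi_g$ is a contraction, and it contracts exactly the prime divisors disjoint from $U$. We saw in Section \ref{main-sec} that $h^1(gp)=0$ for a general point $p$ of an integral curve, so the divisor of irreducible nodal curves meets $U$. Together with Lemma \ref{compl-lem}, this gives the stated list.

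Now let $g\ge 16$. Take a smooth curve $\wt{C}$ of genus $g-16$ with distinct points $p,x_1,\ldots,x_{14}$ and a nonzero tangent vector $v$ at $p$. Choose a general subspace $V\subset\bigoplus_iT^*_{x_i}\wt{C}$ of codimension $3$. Gluing the points $x_i$ so as to create the singularity $A_V$, which has $\de=16$, we get an integral curve $C$ of arithmetic genus $g$. For general $p$ we have $h^1(C,gp)=0$, and $C$ is smoothable by Lemma \ref{lines-lem}(ii). Thus, $(C,p,v)$ is a point of $Y$.

This point determines all our choices up to the ordering of the $x_i$. Since $V$ varies in a Grassmannian of dimension $33$, the closure $Z$ of the set of such points has dimension
$$3(g-16)-3+15+1+33=3g-2=\dim Y-1.$$
The divisor $Z$ is $\G_m$-invariant, so a prime divisor of $\Spec R$ lying over it defines a prime divisor $\ov{Z}\subset\ov{Y}_g$. We claim that $\phi_g^{-1}$ contracts $\ov{Z}$.

Consider any smoothing $\mathcal{C}$ of such a pointed curve $(C,p)$ over a discrete valuation ring. After a finite base change, $\mathcal{C}$ is dominated by a semistable pointed model $\mathcal{C}'$. The surface $\mathcal{C}$ is normal, since its generic fiber is smooth and its special fiber is reduced. Hence the fiber of $\mathcal{C}'\to\mathcal{C}$ over the singular point of $C$ is connected. It meets the strict transform $\wt{C}$ of $C$ at the $14$ points $x_i$. Therefore, the dual graph of the special fiber of $\mathcal{C}'$ has first Betti number at least $13$. Stabilization preserves this number, so the stable limit has at least $13$ nodes.

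It follows that $\phi_g^{-1}$ sends the generic point of $\ov{Z}$ into a locus of codimension at least $13$ in $\ov{M}_{g,1}$. Thus, $\phi_g$ is not a contraction.
\end{proof}

\end{document}
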